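\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\bv}{\mathbf{V}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Almost orthogonality and the NC-fBm]{Almost orthogonality and the It\^o--Stratonovich formula for the non-commutative fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
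Deya and Schott have computed the difference between the rough and the Skorohod integrals of a polynomial biprocess against the non-commutative fractional Brownian motion of Hurst index $H>\frac13$. We give a short proof of their formula.

\smallskip

The main observation is that, for $H\leq\frac12$, Skorohod integrals of bounded degree over disjoint time intervals are almost orthogonal. This follows from a pointwise Cauchy--Schwarz inequality in the Fock space. It yields both the existence of the Skorohod integral and the correction term.
\end{abstract}

\maketitle

\section{Introduction}

This note is a sequel to the work \cite{DS} of Deya and Schott on the non-commutative fractional Brownian motion (NC-fBm for short). This process, which appeared in \cite{NT}, is the semicircular process $X$ with the covariance of a fractional Brownian motion of Hurst index $H$. For $H>\frac13$ and polynomials $P,Q$, the integral of $P(X)\otimes Q(X)$ against $X$ has two interpretations:

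\smallskip
\noindent
$\bullet$ a pathwise one, of Stratonovich type, constructed in \cite{DS13,DS19};

\smallskip
\noindent
$\bullet$ a Skorohod one, of It\^o type, constructed in \cite{DS} on the basis of the free Malliavin calculus of Biane and Speicher \cite{BS}.

\smallskip

For a classical fractional Brownian motion $B$, the two corresponding integrals of $f(B)$ over $[s,t]$ differ by $H\int_s^t f'(B_u)\,u^{2H-1}du$; see \cite{AMN,CN,Nualart}. Multidimensional versions and extensions can be found in \cite{HJT,CL,ST,Liu}. The main result of \cite{DS}, restated as Theorem \ref{main} below, is the non-commutative form of this identity.

\medskip

The only proof of it that we know is the original one, which has two parts when $H\leq\frac12$. Skorohod integrability is first derived from a duality formula, an isometry formula and estimates on the fractional kernel. It is then shown, in the spirit of Cass and Lim \cite{CL}, that a sum of centered L\'evy areas vanishes along dyadic subdivisions. This second part requires an expansion over non-crossing pairings, together with the two-dimensional variation of the covariance.

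\smallskip

We keep the reduction to a sum of L\'evy areas and replace everything else by two elementary facts.

\smallskip
\noindent
$(i)$ Skorohod integrals of bounded degree over essentially disjoint intervals satisfy $\|\sum_i Y_i\|_2^2\leq C\sum_i\|Y_i\|_2^2$ (Proposition \ref{prop:ortho}).

\smallskip
\noindent
$(ii)$ A centered L\'evy area over an interval of length $\tau$ is a Skorohod integral over almost the same interval, up to an error $O(\tau^{3H})$ (Lemma \ref{lem:local}).

\smallskip

The areas have size about $\tau^{2H}$, which is not summable. By $(i)$ and $(ii)$, only their squares and the errors need to be summed, and $4H>3H>1$. The argument applies to every subdivision of every interval, so Skorohod integrability follows from it and needs no separate proof. (In \cite{DS}, integrability is also obtained for $\frac14<H\leq\frac13$. This range lies outside the theorem, and we do not discuss it.)

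\smallskip

Several ingredients are borrowed. The formula of Lemma \ref{lem:fock} is essentially the definition of the divergence in \cite{BS}. The expression of the fractional covariance in Lemma \ref{lem:measure} is classical \cite{Takenaka,BJ}. The counting argument behind $(i)$ is the one used to localize fractional Sobolev norms (see e.g.\ \cite[Chapter 4]{SS}), here applied to all chaoses at once. The splitting into a square-summable and a summable part is reminiscent of L\^e's stochastic sewing lemma \cite{Le}. Apart from textbook free probability, we only quote the construction of the pathwise integral, which the statement of the theorem presupposes.

\medskip

Section \ref{sec:skorohod} defines the Skorohod integral and computes it in the Fock space. Section \ref{sec:fbm} turns to the NC-fBm, proves $(i)$ and recalls the pathwise integral. The formula is stated and proved in Section \ref{sec:formula}, up to the estimate on L\'evy areas, which is established in Appendix \ref{sec:appendix}.

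\section{The Skorohod integral of a semicircular process}\label{sec:skorohod}

\subsection{Setting and notations}

Let $\ca$ be a unital $C^*$-algebra with norm $\|\cdot\|$ and a faithful tracial state $\vp$. We write $\|Y\|_2:=\vp(Y^*Y)^{1/2}$ and denote the associated completion by $L^2(\vp)$. Recall that $|\vp(Y)|\leq\|Y\|_2=\|Y^*\|_2\leq\|Y\|$.

\smallskip

Fix a centered semicircular process $(X_u)_{u\in[0,T]}$ in $\ca$ with $X_0=0$, and let $\ca_X$ be the unital algebra it generates. Set $X_{u,v}:=X_v-X_u$. Let $\ce$ be the real span of the functions $e_u:=\1_{[0,u)}$, $u\in[0,T]$, regarded as functions on $\R$. We extend $X(e_u):=X_u$ linearly to $\ce$ and set $\langle h,k\rangle_\ch:=\vp(X(h)X(k))$. Since $X(h)$ is semicircular, $\|X(h)\|=2\|h\|_\ch$. Finally, we define by linear extension
$$\partial (Y^p):=\sum_{a+b=p-1}Y^a\otimes Y^b,\qquad \Phi(F_1\otimes F_2\otimes F_3):=\vp(F_2)\,F_1F_3 .$$
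The map $\Phi$ is the one written $\id\times\vp\times\id$ in \cite{DS}.

\subsection{Derivative and divergence}

The following definitions are those of \cite[Section 2.3]{DS}. For $h\in\ce$, the derivative in the direction $h$ is the linear map $D_h:\ca_X\to\ca_X\otimes\ca_X$ such that
$$D_h1=0,\qquad D_hX(k)=\langle h,k\rangle_\ch\,1\otimes1,\qquad D_h(FG)=D_hF\cdot G+F\cdot D_hG,$$
where $F\cdot(F_1\otimes F_2)\cdot G:=FF_1\otimes F_2G$. In particular, $D_hP(X_u)=\langle e_u,h\rangle_\ch\,\partial P(X_u)$ for any polynomial $P$.

\smallskip

An \emph{elementary biprocess} is a finite sum of terms $(F\otimes G)\,h$, with $F,G\in\ca_X$ and $h\in\ce$. Its \emph{divergence} is defined by linearity from
\begin{equation}\label{def-div}
\delta^X\big((F\otimes G)\,h\big):=FX(h)G-\Phi\big(D_hF\otimes G+F\otimes D_hG\big).
\end{equation}

\begin{definition}\label{def:skorohod}
Given $\bu:[0,T]\to\ca_X\otimes\ca_X$ and a subdivision $\Delta=\{s=r_0<\dots<r_\ell=t\}$, set $\bu^\Delta:=\sum_i\bu_{r_i}\1_{[r_i,r_{i+1})}$. We call $\bu$ Skorohod-integrable on $[s,t]$ if $\delta^X(\bu^\Delta)$ has a limit in $L^2(\vp)$ as the mesh $|\Delta|$ tends to $0$. This limit is written $\delta^X_{s,t}(\bu)$.
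\end{definition}

\subsection{The divergence in the Fock space}\label{subsec:fock}

Let $(M,\mu)$ be a $\sigma$-finite measure space. Let $h\mapsto\hat h$ be a linear map from $\ce$ to the real functions of $L^2(\mu)$ which preserves inner products. The full Fock space is
$$\cf:=\bigoplus_{m\geq0}L^2(M^m,\mu^{\otimes m}),$$
with vacuum $\Omega$ spanning the summand $m=0$. In $\cf$, the symbol $\otimes$ denotes concatenation, $(f\otimes g)(z,z')=f(z)g(z')$, for which $\Omega$ is the unit. For $k\in\ce$, set $L(k)\Omega:=\hat k$ and
$$L(k)(f_1\otimes\dots\otimes f_m):=\hat k\otimes f_1\otimes\dots\otimes f_m+\langle f_1,\hat k\rangle\,f_2\otimes\dots\otimes f_m .$$
Let $L'(k)$ be the mirror operator, which creates and annihilates on the right. We use two standard facts (see \cite[Section 2.6]{VDN} and \cite[Lectures 7 and 8]{NS}). In the vacuum state, the $L(k)$ form a semicircular family with covariance $\langle\cdot,\cdot\rangle_\ch$. Moreover, every $L(h)$ commutes with every $L'(k)$. Consequently,
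$$J\big(X(k_1)\cdots X(k_m)\big):=L(k_1)\cdots L(k_m)\Omega$$
defines a linear isometry $J:(\ca_X,\|\cdot\|_2)\to\cf$, with
$$J(X(k)F)=L(k)JF,\qquad J(FX(k))=L'(k)JF,\qquad \langle JF,\Omega\rangle=\vp(F).$$
Note that $J$ sends a product of $m$ variables $X(k)$ into the summands of order at most $m$.

\begin{lemma}\label{lem:fock}
For all $F,G\in\ca_X$ and $h\in\ce$, one has $J\delta^X\big((F\otimes G)\,h\big)=JF\otimes\hat h\otimes JG$.
\end{lemma}

\begin{proof}
Both sides equal $\hat h$ when $F=G=1$. By \eqref{def-div} and the Leibniz rule,
$$\delta^X\big((X(k)F\otimes G)\,h\big)=X(k)\,\delta^X\big((F\otimes G)\,h\big)-\langle h,k\rangle_\ch\,\vp(F)\,G .$$
On the other hand, when $L(k)$ acts on $JF\otimes\hat h\otimes JG$, it reaches the factor $\hat h$ only through the vacuum component $\vp(F)\Omega$ of $JF$. Hence
$$J(X(k)F)\otimes\hat h\otimes JG=L(k)\big(JF\otimes\hat h\otimes JG\big)-\langle h,k\rangle_\ch\,\vp(F)\,JG .$$
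The identity therefore passes from $(F,G)$ to $(X(k)F,G)$. By the mirror computation with $L'(k)$, it also passes to $(F,GX(k))$. We conclude by induction and bilinearity.
\end{proof}

\section{The two integrals against the NC-fBm}\label{sec:fbm}

From here on, $X$ is a NC-fBm of Hurst index $H$, which means that
$$\langle e_u,e_v\rangle_\ch=R(u,v):=\tfrac12\big\{u^{2H}+v^{2H}-|u-v|^{2H}\big\}.$$
In particular, $\|X_{u,v}\|=2|v-u|^H$.

\subsection{Almost orthogonality of Skorohod integrals}

\begin{lemma}\label{lem:measure}
If $H\leq\frac12$, the objects of Section \ref{subsec:fock} can be chosen so that $M\subset\R^2$, and so that $\hat h(x,y)=0$ whenever $h(x)=h(y)=0$.
\end{lemma}

\begin{proof}
For $H=\frac12$, take the diagonal of $\R^2$ with the measure $dx$, and $\hat h(x,x):=h(x)$. For $H<\frac12$, take
$$M:=\{(x,y):x<y\},\quad \mu(dx\,dy):=H(1-2H)(y-x)^{2H-2}dx\,dy,\quad \hat h(x,y):=h(y)-h(x).$$
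If $h=\1_{[u,v)}$, then $\hat h^2$ indicates that exactly one of $x,y$ lies in $[u,v)$. By symmetry,
$$\int_M\hat h^2\,d\mu=2H(1-2H)\int_u^vdx\int_v^\infty(y-x)^{2H-2}dy=(v-u)^{2H}=\|h\|_\ch^2 .$$
This applies to $e_u$, $e_v$ and $e_v-e_u$, so inner products are preserved, by polarization.
\end{proof}

For $d\geq1$ and $K\subset\R$, let $\ce_d(K)$ be the span of the biprocesses $(F\otimes G)\,h$ such that $h$ vanishes outside $K$, and $F,G$ are products of variables $X(k)$ with fewer than $d$ factors altogether. The supports of the functions $k$ are not restricted.

\begin{proposition}\label{prop:ortho}
Assume that $H\leq\frac12$. Let $(K_i)$ be a finite family of subsets of $\R$, no three of which have a common point, and let $\bv_i\in\ce_d(K_i)$. Then
$$\Big\|\sum_i\delta^X(\bv_i)\Big\|_2^2\leq4d\sum_i\big\|\delta^X(\bv_i)\big\|_2^2 .$$
\end{proposition}

\begin{proof}
Let $f_{i,m}$ be the component of $J\delta^X(\bv_i)$ in $L^2(M^m)$. By Lemma \ref{lem:fock}, it is zero unless $1\leq m\leq d$, and it is a sum of tensor products, each containing a factor $\hat h$ with $h=0$ outside $K_i$. By Lemma \ref{lem:measure}, $f_{i,m}$ thus vanishes at every point of $M^m\subset\R^{2m}$ that has no coordinate in $K_i$. Each of the $2m$ coordinates of a point lies in at most two of the sets $K_i$. So at most $4d$ of the functions $f_{i,m}$ are non-zero at this point, and
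$$\Big|\sum_if_{i,m}\Big|^2\leq4d\sum_i|f_{i,m}|^2 .$$
Integrate over $M^m$, sum over $m$, and use that $J$ is an isometry.
\end{proof}

\subsection{Pathwise integration}

Set $\lambda_n:=T2^{-n}$. Let $X^{(n)}$ be the linear interpolation of $X$ along the grid $\{j\lambda_n\}$, and define
$$\X^{2,n}_{r,r'}[B]:=\int_r^{r'}X^{(n)}_{r,u}\,B\,dX^{(n)}_u .$$
For a subdivision $\Delta=\{s=r_0<\dots<r_\ell=t\}$, we write
$$\tau_i:=r_{i+1}-r_i,\qquad S^\Delta:=\sum_iP(X_{r_i})X_{r_i,r_{i+1}}Q(X_{r_i}).$$
The pathwise integral is constructed in \cite[Propositions 2.5, 2.8 and 2.9]{DS19}, and in \cite[Section 5]{DS13} for $H=\frac12$. We state the construction as it is recalled in \cite{DS}.

\begin{proposition}\label{prop:pathwise}
$(i)$ If $H>\frac12$, then $S^\Delta$ converges in $\ca$ as $|\Delta|\to0$.

\smallskip
\noindent
$(ii)$ Let $\frac13<H\leq\frac12$. For $b\geq0$ and $0\leq r<r'\leq T$, the sequence $\X^{2,n}_{r,r'}[X_r^b]$ converges in $\ca$. Its limit, the product L\'evy area, satisfies for every $\gamma\in(0,H)$
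\begin{equation}\label{holder}
\big\|\X^2_{r,r'}[X_r^b]\big\|\leq c_{b,\gamma,H,T}\,|r'-r|^{2\gamma}.
\end{equation}
For $P(x)=x^p$ and $Q(x)=x^q$, set
$$N_{r,r'}:=\sum_{a+b=p-1}X_r^a\,\X^2_{r,r'}[X_r^b]\,X_r^q+\sum_{a+b=q-1}X_r^p\,\X^2_{r,r'}[X_r^b]^*\,X_r^a ,$$
and extend this definition bilinearly in $(P,Q)$. Then $S^\Delta+\sum_iN_{r_i,r_{i+1}}$ converges in $\ca$ as $|\Delta|\to0$.
\end{proposition}

In both cases, the limit is denoted by $\int_s^tP(X_u)(\circ\,d\X_u)Q(X_u)$. The bound \eqref{holder} is the usual H\"older regularity of the second level of a rough path. It is only a convenience here: Remark \ref{rk:direct} proves directly the one consequence that we draw from it.

\section{The correction formula}\label{sec:formula}

\begin{theorem}[{\cite[Theorem 4.1]{DS}}]\label{main}
Let $X$ be a NC-fBm on $[0,T]$ of Hurst index $H\in(\frac13,1)$, let $0\leq s\leq t\leq T$, and let $P,Q$ be polynomials. Then $P(X)\otimes Q(X)$ is Skorohod-integrable on $[s,t]$, and
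\begin{equation}\label{formula}
\int_s^tP(X_u)(\circ\,d\X_u)Q(X_u)=\delta^X_{s,t}\big(P(X)\otimes Q(X)\big)+H\int_s^tu^{2H-1}\,\Gamma_u\,du ,
\end{equation}
where $\Gamma_u:=(\id\times\vp\times\id)\big[\partial P(X_u)\otimes Q(X_u)+P(X_u)\otimes\partial Q(X_u)\big]$.
\end{theorem}

As in \cite{DS}, both cases start from the definition of the divergence. We may assume that $s<t$ and, by bilinearity, that $P(x)=x^p$ and $Q(x)=x^q$. Set $\bu:=P(X)\otimes Q(X)$. Since
$$\langle e_{r_i},\1_{[r_i,r_{i+1})}\rangle_\ch=\tfrac12\big\{r_{i+1}^{2H}-r_i^{2H}-\tau_i^{2H}\big\},$$
formula \eqref{def-div} gives
\begin{equation}\label{discrete}
\delta^X(\bu^\Delta)=S^\Delta-G^\Delta+\frac12\sum_i\tau_i^{2H}\,\Gamma_{r_i},\qquad G^\Delta:=\frac12\sum_i\big\{r_{i+1}^{2H}-r_i^{2H}\big\}\,\Gamma_{r_i}.
\end{equation}
The path $\Gamma$ is continuous in $\ca$, so the Riemann--Stieltjes sums $G^\Delta$ converge in $\ca$ to the last term of \eqref{formula}.

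\subsection{Proof of Theorem \ref{main} when $H>\frac12$}

Here $\sum_i\tau_i^{2H}\leq T|\Delta|^{2H-1}\to0$. By \eqref{discrete} and Proposition \ref{prop:pathwise}$(i)$, $\delta^X(\bu^\Delta)$ converges and \eqref{formula} holds. \qed

\subsection{Proof of Theorem \ref{main} when $\frac13<H\leq\frac12$}

For integers $a,b,c\geq0$, consider the centered L\'evy area
$$Z^{a,b,c}_{r,r'}:=X_r^a\,\Big\{\X^2_{r,r'}[X_r^b]-\tfrac12|r'-r|^{2H}\vp(X_r^b)\Big\}\,X_r^c .$$
The next estimate is proved in Appendix \ref{sec:appendix}. It extends \cite[Proposition 4.4]{DS} from the dyadic subdivisions of $[0,T]$ to arbitrary ones.

\begin{proposition}\label{prop:areas}
Let $\frac13<H\leq\frac12$ and $\gamma\in(\frac14,H)$. For every subdivision $\Delta$ of a subinterval of $[0,T]$,
$$\Big\|\sum_iZ^{a,b,c}_{r_i,r_{i+1}}\Big\|_2\leq\kappa\,\big\{|\Delta|^{2\gamma-\frac12}+|\Delta|^{3H-1}\big\},$$
where $\kappa$ depends only on $a,b,c,\gamma,H,T$.
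\end{proposition}

Rewrite \eqref{discrete} as
$$\delta^X(\bu^\Delta)=\Big(S^\Delta+\sum_iN_{r_i,r_{i+1}}\Big)-G^\Delta-\sum_i\Big(N_{r_i,r_{i+1}}-\tfrac12\tau_i^{2H}\Gamma_{r_i}\Big).$$
Since $\Gamma_r=\sum_{a+b=p-1}\vp(X_r^b)X_r^{a+q}+\sum_{a+b=q-1}\vp(X_r^b)X_r^{p+a}$, we have
$$N_{r,r'}-\tfrac12|r'-r|^{2H}\Gamma_r=\sum_{a+b=p-1}Z^{a,b,q}_{r,r'}+\sum_{a+b=q-1}\big(Z^{a,b,p}_{r,r'}\big)^* .$$
By Proposition \ref{prop:areas}, the last sum in the expression of $\delta^X(\bu^\Delta)$ therefore tends to $0$ in $L^2(\vp)$ as $|\Delta|\to0$. The first term converges to the rough integral, by Proposition \ref{prop:pathwise}$(ii)$. Hence $\delta^X(\bu^\Delta)$ converges in $L^2(\vp)$, and its limit satisfies \eqref{formula}. \qed

\appendix

\section{Proof of Proposition \ref{prop:areas}}\label{sec:appendix}

Fix $a,b,c$, drop them from the notation $Z$, and set $d:=a+b+c+2$. The symbol $\lesssim$ hides constants that depend only on $a,b,c,\gamma,H,T$.

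\subsection{A single interval}

\begin{lemma}\label{lem:local}
Let $0\leq r<r'\leq T$, $\tau:=r'-r$ and $0<\eta\leq\tau/2$. There exists $\bv\in\ce_d([r-\eta,r'+\eta])$ such that $\|Z_{r,r'}-\delta^X(\bv)\|\lesssim\tau^{3H}$.
\end{lemma}

\begin{proof}
Write $A:=X_r^a$, $B:=X_r^b$ and $C:=X_r^c$. For $h,k\in\ce$, apply \eqref{def-div} to $(AX(h)B\otimes C)\,k$, and separate the term in which $D_k$ acts on $X(h)$. This gives
\begin{equation}\label{product}
\begin{split}
AX(h)BX(k)C={}&\delta^X\big((AX(h)B\otimes C)\,k\big)\\
&+\langle h,k\rangle_\ch\,\vp(B)AC+\langle e_r,k\rangle_\ch\,\Lambda(X(h)),
\end{split}
\end{equation}
where
$$\Lambda(Y):=\Phi\big[(\partial A\cdot YB+AY\cdot\partial B)\otimes C+AYB\otimes\partial C\big].$$
This is a sum of $a+b+c$ terms, each of norm at most $\|X_r\|^{a+b+c-1}\|Y\|$. Thus $\|\Lambda(Y)\|\lesssim\|Y\|$.

\smallskip

Take $n$ with $\lambda_n\leq\eta$. The interval $K:=[r-\eta,r'+\eta]\cap[0,T]$ has length at most $2\tau$, and it contains every dyadic cell $[j\lambda_n,(j+1)\lambda_n)$ of $[0,T]$ that meets $[r,r']$. Let $u\mapsto e^n_u\in\ce$ be the linear interpolation of $u\mapsto e_u$ along the grid, so that $X^{(n)}_u=X(e^n_u)$. Its derivative is $\dot e^n_u=\lambda_n^{-1}\1_I$, where $I$ is the cell containing $u$. Choose $h=e^n_u-e^n_r$ and $k=\dot e^n_u$ in \eqref{product}, and integrate over $u\in[r,r']$; all the integrands take their values in finite-dimensional spaces. We obtain
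\begin{equation}\label{integrated}
A\,\X^{2,n}_{r,r'}[B]\,C=\delta^X(\bv^n)+\tfrac12\|e^n_{r'}-e^n_r\|_\ch^2\,\vp(B)AC+E^n,
\end{equation}
with
$$\bv^n:=\int_r^{r'}\big(AX^{(n)}_{r,u}B\otimes C\big)\,\dot e^n_u\,du\ \in\ce_d(K),\qquad E^n:=\int_r^{r'}\langle e_r,\dot e^n_u\rangle_\ch\,\Lambda\big(X^{(n)}_{r,u}\big)\,du .$$

Let us bound $E^n$. For $u\in[r,r']$, $X^{(n)}_u$ is a convex combination of values of $X$ on $K$, so $\|X^{(n)}_{r,u}\|\leq2(2\tau)^H$. Next, $u\mapsto\langle e_r,e^n_u\rangle_\ch$ is the linear interpolation of $R(r,\cdot)$. Hence $\int_r^{r'}|\langle e_r,\dot e^n_u\rangle_\ch|\,du$ is at most the total variation of $R(r,\cdot)$ on $K$. As $2H\leq1$, the variations of $u^{2H}$ and $|u-r|^{2H}$ on $K$ are at most $(2\tau)^{2H}$ and $2(2\tau)^{2H}$. It follows that $\|E^n\|\lesssim\tau^{3H}$, uniformly in $n$.

\smallskip

Finally, $\X^{2,n}_{r,r'}[B]\to\X^2_{r,r'}[B]$ and $\|e^n_{r'}-e^n_r\|_\ch^2\to\tau^{2H}$ as $n\to\infty$. By \eqref{integrated}, $Z_{r,r'}-\delta^X(\bv^n)-E^n$ tends to $0$ in $\ca$. We take $\bv:=\bv^n$, with $n$ so large that this difference has norm at most $\tau^{3H}$.
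\end{proof}

\subsection{Conclusion}

Set $\eta:=\frac13\min_i\tau_i$ and $K_i:=[r_i-\eta,r_{i+1}+\eta]$. Then $K_i\cap K_j=\emptyset$ for $|i-j|\geq2$. Let $\bv_i\in\ce_d(K_i)$ be given by Lemma \ref{lem:local} on $[r_i,r_{i+1}]$. By \eqref{holder}, $\|Z_{r_i,r_{i+1}}\|\lesssim\tau_i^{2\gamma}$, and therefore
\begin{equation}\label{size}
\|\delta^X(\bv_i)\|_2\lesssim\tau_i^{2\gamma}.
\end{equation}
Proposition \ref{prop:ortho} now yields
\begin{align*}
\Big\|\sum_iZ_{r_i,r_{i+1}}\Big\|_2&\leq\Big\|\sum_i\delta^X(\bv_i)\Big\|_2+\sum_i\big\|Z_{r_i,r_{i+1}}-\delta^X(\bv_i)\big\|\\
&\lesssim\Big(\sum_i\tau_i^{4\gamma}\Big)^{1/2}+\sum_i\tau_i^{3H}\ \lesssim\ |\Delta|^{2\gamma-\frac12}+|\Delta|^{3H-1}.
\end{align*}
This proves Proposition \ref{prop:areas}. \qed

\begin{remark}\label{rk:direct}
The quoted bound \eqref{holder} served only to obtain \eqref{size}. Here is a direct proof that $\|\delta^X(\bv^n)\|_2\lesssim\tau^{2H}$, in the notation of Lemma \ref{lem:local}, which includes the case $H=\frac12$.

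Let $Y_j\in X(\ce)$, and let $I_j$ be disjoint cells. Splitting $J(AY_jB)$ into its homogeneous components, of which there are at most $d$, we get from Lemma \ref{lem:fock} and Proposition \ref{prop:ortho}
$$\Big\|\sum_j\delta^X\big((AY_jB\otimes C)\,\1_{I_j}\big)\Big\|_2^2\lesssim\sum_j\|Y_j\|^2\,|I_j|^{2H}.$$
For $m\leq n$, let $\mathbf W^m$ be the step biprocess equal to $AYB\otimes C$ on each cell of length $\lambda_m$, where $Y$ is the mean of $X^{(n)}_{r,\cdot}\1_{[r,r']}$ on that cell. Thus $\mathbf W^n=\bv^n$. Define $m_0$ by $\lambda_{m_0}\leq\tau<2\lambda_{m_0}$. Then $\mathbf W^{m_0}$ involves at most three cells, and $\|\delta^X(\mathbf W^{m_0})\|_2\lesssim\tau^{2H}$. For $m_0\leq m<n$, the coefficients $Y$ of $\mathbf W^{m+1}-\mathbf W^m$ are $O(\lambda_m^H)$ on the cells of length $\lambda_m$ inside $[r,r']$, and there are at most $\tau/\lambda_m$ such cells. They are $O(\tau^H)$ on the cells containing $r$ or $r'$, and zero elsewhere. Hence
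$$\|\delta^X(\mathbf W^{m+1}-\mathbf W^m)\|_2^2\lesssim\tau\lambda_m^{4H-1}+\tau^{2H}\lambda_m^{2H}.$$
Since $H>\frac14$, the square roots of these bounds, summed over $m\geq m_0$, are $O(\tau^{2H})$.
\end{remark}

\end{document}
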